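\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\defeq}{\coloneqq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Estr}{E_{\mathrm{str}}}

\begin{document}

\title[Lattice sums, the number $24$, and stringy $E$-functions]
{Lattice sums, the number $24$, and stringy $E$-functions of canonical
toric Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Batyrev and Schaller computed the stringy $E$-function of a canonical toric
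Fano threefold and deduced an identity for the number $24$, valid for all
$3$-dimensional lattice polytopes with a single interior lattice point.
We give short, elementary, and mutually independent proofs of both results.
The identity comes from comparing one value of a constant periodic function
with its mean value. We use neither the Libgober--Wood identity, nor a
Riemann--Roch theorem, nor White's classification of empty tetrahedra.
\end{abstract}

\maketitle

\section*{Introduction}

Fix dual lattices $N\cong\Z^3$ and $M$, and write $\langle\cdot,\cdot\rangle$
for the pairing of the real vector spaces $M_\R$ and $N_\R$. Throughout,
$\Delta\subseteq N_\R$ is a convex polytope with vertices in $N$ and with $0$ in
its interior. If it has no other interior lattice point, then $\Delta$ is a
\emph{canonical Fano polytope}. In that case the cones over its proper faces
define a toric Fano threefold $X_\Delta$ with canonical singularities. These
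polytopes were classified by Kasprzyk \cite{Kas10}.

\smallskip
The \emph{dual polytope} $\Delta^*\subseteq M_\R$ consists of all $y$ with
$\langle y,\cdot\rangle\geq-1$ on $\Delta$. For a proper face
$\theta\preceq\Delta$, the points $y\in\Delta^*$ with
$\langle y,\cdot\rangle=-1$ on $\theta$ form the \emph{dual face} $\theta^*$.
Edges are dual to edges. A facet $\theta$ is dual to a vertex
$m_\theta/n_\theta$, where $m_\theta\in M$ is primitive and the positive integer
$n_\theta$ is the \emph{lattice distance} of $\theta$ from $0$. For a
$k$-dimensional rational polytope $P$ in $N_\R$ or $M_\R$, we denote by $v(P)$
its volume multiplied by $k!$, where the lattice of integral vectors parallel to
$P$ is given covolume $1$.

\smallskip
If all $n_\theta$ equal $1$, then $\Delta$ is \emph{reflexive} and satisfies
\begin{equation}\label{refl}
24=\sum_{\dim(\theta)=1}v(\theta)\cdot v(\theta^*).\tag{$\star$}
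\end{equation}
Here and below, such sums run over faces of $\Delta$. Dais derived \eqref{refl}
from \cite[Corollary 7.10]{BD96} and the Euler number of a $K3$-surface.
Combinatorial proofs are due to Haase, Nill, and Paffenholz and, for smooth
polytopes, to Godinho, von Heymann, and Sabatini; see \cite{GHS17} for this
history. Batyrev and Schaller \cite{BS19} extended \eqref{refl} first to almost
reflexive polytopes and then to all canonical Fano polytopes:

\begin{theoA}[{\cite{BS19}}]
Every canonical Fano polytope $\Delta$ of dimension $3$ satisfies
\[
24=v(\Delta)-\sum_{\dim(\theta)=2}\frac{v(\theta)}{n_\theta}
+\sum_{\dim(\theta)=1}v(\theta)\cdot v(\theta^*).
\]
\end{theoA}

They compute the stringy $E$-function of $X_\Delta$ by means of White's theorem
on empty tetrahedra \cite{Whi64}. The result is then inserted into the toric
form \cite{BS17} of the stringy Libgober--Wood identity \cite{LW90,Bat00}, which
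rests on the Hirzebruch--Riemann--Roch theorem. The link with Riemann--Roch is
visible in the statement: since $v(\Delta)=\sum n_\theta v(\theta)$, summed over
the facets, Theorem~A has the shape of the formula
$24\chi(\mathcal O_X)=-K_X\cdot c_2+\sum(r-1/r)$ for terminal threefolds
\cite[Section 10]{Rei87}. For the analogous identity in dimension $2$,
B\"ucking, Haase, Schaller, and de Wiljes \cite{BHSW23} found a combinatorial
proof based on Dedekind sums and an induction over cones.

\smallskip
Our proof reads Theorem~A as a comparison of a lattice sum with an integral.
Define the \emph{height} $h$ and the \emph{tent function} $f_\Delta$ on $N_\R$ by
\[
h(x)\defeq\min\{\lambda\geq0\mid x\in\lambda\Delta\},\qquad
f_\Delta(x)\defeq\max\{0,1-h(x)\}.
\]
The integral of $f_\Delta$ is $v(\Delta)/24$. If $\Delta$ is a canonical Fano
polytope, then the sum of $f_\Delta$ over $N$ is $1$. The numbers $-1/n_\theta$
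and $v(\theta^*)$ measure how the graph of $f_\Delta$ bends, and we show that
these bends account exactly for the difference between sum and integral. The
argument allows any number of interior lattice points:

\begin{theoB}
Every $3$-dimensional lattice polytope $\Delta$ with $0$ in its interior
satisfies
\[
24\sum_{n\in N}f_\Delta(n)
=v(\Delta)-\sum_{\dim(\theta)=2}\frac{v(\theta)}{n_\theta}
+\sum_{\dim(\theta)=1}v(\conv(0,\theta))\cdot v(\theta^*).
\]
\end{theoB}

Two classical ideas enter the proof. One is the periodic quadratic Bernoulli
function from the Euler--Maclaurin formula. The other, familiar from proofs of
Pick's theorem, is that a triangle and its point reflection tile a plane by
translations. They contribute the two factors of $24=12\cdot2$. The closest
methods known to us treat lattice sums over polytopes by periodization and
Fourier series \cite{DLR16,BCRT19,BCRT20}, and exact Euler--Maclaurin formulas
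exist in much greater generality \cite{BV07}. Our contribution is a direct
cancellation argument which needs none of this machinery, and its application
to $f_\Delta$.

\smallskip
The stringy $E$-function plays no role in this argument. We give a separate
short proof of the formula for it:

\begin{theoC}[{\cite{BS19}}]
For a canonical Fano polytope $\Delta$ of dimension $3$, put
$r\defeq|\Delta\cap N|-4$ and $q\defeq uv$. Then
\[
\Estr(X_\Delta;u,v)=q^3+rq^2+rq+1
+\sum_{\dim(\theta)=2}v(\theta)\sum_{k=1}^{n_\theta-1}q^{1+k/n_\theta}.
\]
\end{theoC}

Here we keep the triangulation and the use of Euler's relation from
\cite{BS19}, but replace White's theorem by a few lines about a cyclic group.

\subsection*{Organisation of the paper}
Section~\ref{section1} contains a summation formula for piecewise affine
functions. In Section~\ref{section2}, we apply it to $f_\Delta$ and obtain
Theorems~B and~A. Theorem~C is proved in Section~\ref{section3}.

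%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattice sums and piecewise affine functions}\label{section1}

A lattice triangle is \emph{empty} if its vertices are its only lattice points.
We recall two basic facts of plane lattice geometry. Two edge vectors of an
empty triangle form a basis of the lattice of integral vectors parallel to it.
Every lattice polygon $W$ has a triangulation into empty triangles, and by the
first fact there are $v(W)$ of them.

For a lattice polygon $W\subseteq N_\R$, let $W^\circ$ be its relative interior,
and let $m_W\in M$ be either of the two primitive linear forms that are constant
on $W$.

\begin{dfn}\label{walls}
Let $f\colon N_\R\to\R$ be continuous with compact support. Finitely many
lattice polygons $W$ with pairwise disjoint relative interiors are called
\emph{walls} of $f$, with \emph{bends} $b_W\in\R$, if
\begin{itemize}
\item $f$ is affine near every point that lies on no wall;
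\item near every point $p\in W^\circ$ one has
\[
f(x)=\text{(affine function)}-\tfrac12\,b_W\,|\langle m_W,x-p\rangle|.
\]
\end{itemize}
\end{dfn}

We normalize the Lebesgue measure on $N_\R$ so that $N$ has covolume $1$.

\begin{prop}\label{summation}
If $f$ has walls $W$ with bends $b_W$, then
\[
\sum_{n\in N}f(n)=\int_{N_\R}f(x)\,dx+\frac1{24}\sum_W b_W\cdot v(W).
\]
\end{prop}

\begin{proof}
Cutting each wall $W$ into $v(W)$ empty triangles with bend $b_W$, we may assume
that all walls are empty triangles. Let $G$ be the group of maps
$x\mapsto n\pm x$ with $n\in N$. Let $\beta\colon\R\to\R$ be the function of
period $1$ given by $\beta(t)=\frac12t(1-t)$ on $[0,1]$. Its mean value is
$\frac1{12}$, it is locally a polynomial on $\R\setminus\Z$, and
\begin{equation}\label{beta}
\beta(t)=\tfrac12|t-j|-\tfrac12(t-j)^2\qquad\text{near }j\in\Z.
\end{equation}
Consider
\[
H(x)\defeq\sum_{g\in G}f(g(x))+\sum_W b_W\,\beta(\langle m_W,x\rangle).
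\]
The first sum is locally finite, so $H$ is continuous and $N$-periodic. Its
value at $0$ and its mean value on $N_\R/N$ are, respectively,
\[
2\sum_{n\in N}f(n)\qquad\text{and}\qquad
2\int_{N_\R}f(x)\,dx+\frac1{12}\sum_W b_W .
\]
It therefore suffices to show that $H$ is constant.

\smallskip
For each wall $W$, the triangles $g(W)$ with $g\in G$ tile the planes
$\langle m_W,\cdot\rangle\in\Z$, and every tile occurs once. Indeed, after a
lattice translation we have $W=\conv(0,e_1,e_2)$ for a basis $e_1,e_2,e_3$ of
$N$. Then $\pm m_W$ is the third coordinate, and $W$ and $e_1+e_2-W$ are the two
halves of a unit square.

Let $S$ be the union of the sides of all triangles $g(W)$, for all walls $W$,
and fix $p\notin S$. Each point $g(p)$ lies either on no wall or in the relative
interior of exactly one. By the tiling, a given wall $W$ contains $g(p)$ for
exactly one $g\in G$ if $\langle m_W,p\rangle\in\Z$, and for no $g$ otherwise.
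Since $g(x)-g(p)=\pm(x-p)$, Definition~\ref{walls} shows that near $p$ the first
sum in $H$ is an affine function \emph{minus}
\[
\frac12\sum_{W:\ \langle m_W,p\rangle\in\Z}b_W\,|\langle m_W,x-p\rangle| .
\]
By \eqref{beta}, the second sum in $H$ is a polynomial \emph{plus} the same
expression. Hence $H$ is a polynomial near $p$.

\smallskip
As $S$ is a locally finite union of segments in a $3$-dimensional space, its
complement is open, dense, and connected. So $H$ agrees with a single polynomial
on this complement, and by continuity on all of $N_\R$. An $N$-periodic
polynomial is bounded, hence constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tent functions and the number 24}\label{section2}

It remains to read off the integral and the bends of $f_\Delta$.

\begin{theoB}
Every $3$-dimensional lattice polytope $\Delta$ with $0$ in its interior
satisfies
\[
24\sum_{n\in N}f_\Delta(n)
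=v(\Delta)-\sum_{\dim(\theta)=2}\frac{v(\theta)}{n_\theta}
+\sum_{\dim(\theta)=1}v(\conv(0,\theta))\cdot v(\theta^*).
\]
\end{theoB}

\begin{proof}
The region under the graph of $f_\Delta$ is a $4$-dimensional pyramid of height
$1$ over $\Delta$, so
\[
\int_{N_\R}f_\Delta(x)\,dx=\frac{\vol(\Delta)}4=\frac{v(\Delta)}{24}.
\]
The function $f_\Delta$ vanishes outside $\Delta$ and equals
$1+\langle m_\theta,x\rangle/n_\theta$ on the pyramid $\conv(0,\theta)$ over a
facet $\theta$. As walls we take the $2$-dimensional faces of these pyramids.
They are of two kinds.

Let $W=\theta$ be a facet of $\Delta$. Near $p\in W^\circ$ we have
\[
f_\Delta(x)=\max\Big\{0,\frac{\langle m_\theta,x-p\rangle}{n_\theta}\Big\}
=\frac{\langle m_\theta,x-p\rangle+|\langle m_\theta,x-p\rangle|}{2n_\theta}.
\]
Thus $b_W=-1/n_\theta$.

Let $W=\conv(0,\theta)$ for an edge $\theta$ of $\Delta$. The endpoints $y,y'$
of $\theta^*$ are dual to the two facets containing $\theta$, so near
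$p\in W^\circ$ we have
\[
f_\Delta(x)=1+\min\{\langle y,x\rangle,\langle y',x\rangle\}
=1+\tfrac12\langle y+y',x\rangle-\tfrac12|\langle y-y',x\rangle|.
\]
The form $y-y'$ vanishes on $W$, and in particular at $p$. It is therefore a
multiple of $m_W$, namely $\pm v(\theta^*)\,m_W$ by the definition of
$v(\theta^*)$. Thus $b_W=v(\theta^*)$.

With these values, the assertion is Proposition~\ref{summation} multiplied by
$24$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $0$ is the only interior lattice point of $\Delta$, we have
$\sum_{n\in N}f_\Delta(n)=f_\Delta(0)=1$. For the same reason, the segments from
$0$ to the lattice points of an edge $\theta$ cut $\conv(0,\theta)$ into
$v(\theta)$ empty triangles. Hence $v(\conv(0,\theta))=v(\theta)$, and Theorem~B
becomes Theorem~A.
\end{proof}

Almost reflexive polytopes are canonical Fano polytopes, so this case of
\cite{BS19} is included. For reflexive $\Delta$, the sum over the facets cancels
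$v(\Delta)$ and we recover \eqref{refl}.

\begin{ex}\label{P1112}
The simplex $\Delta=\conv(e_1,e_2,e_3,-e_1-e_2-2e_3)$, one of the examples in
\cite{BS19}, defines $\mathbb P(1,1,1,2)$ and has $v(\Delta)=5$. All ten walls
of $f_\Delta$ are empty triangles. The facets have bends $-1,-1,-1,-\frac12$.
Three of the other walls have bend $5$ and three have bend $\frac52$. The bends
add up to $19$, and Proposition~\ref{summation} reads
$1=\frac5{24}+\frac{19}{24}$.
\end{ex}

\begin{ex}
The cube $\Delta=[-2,2]^3$ is not a canonical Fano polytope. Here
$\sum_n f_\Delta(n)=1+26\cdot\frac12=14$, and Theorem~B reads
\[
24\cdot14=384-6\cdot\frac{32}2+12\cdot8\cdot\frac12 .
\]
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stringy $E$-functions and heights of lattice points}\label{section3}

In this section, $\Delta$ is a canonical Fano polytope and $q=uv$. The vertices
of $\Delta$ are primitive, so $h$ is linear on each cone of the fan of
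$X_\Delta$ and equals $1$ on the primitive generators of its rays. Batyrev's
formula for toric varieties \cite[Theorem 4.3]{Bat98} then states, as an
expansion for $q>1$, that
\begin{equation}\label{toric}
\Estr(X_\Delta;u,v)=(q-1)^3\sum_{n\in N}q^{-h(n)}.
\end{equation}
This is the definition of $\Estr$ written out for a toric resolution. Indeed, in
a regular subdivision of the fan, the divisor with primitive generator $\nu$ has
discrepancy $h(\nu)-1$. So the torus orbit of a cone $\sigma$ with generators
$\nu_1,\dots,\nu_j$ and relative interior $\sigma^\circ$ contributes
\[
(q-1)^{3-j}\prod_{i=1}^j\frac{q-1}{q^{h(\nu_i)}-1}
=(q-1)^3\sum_{n\in\sigma^\circ\cap N}q^{-h(n)}
\]
to $\Estr$, and these contributions add up to \eqref{toric}.

\smallskip
To evaluate \eqref{toric}, we need only the heights of the lattice points in a
cone, and no normal form for the cone. The pairing of opposite classes in the
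next proof is the usual first step towards White's theorem (see, e.g.,
\cite{Rez06}), and the same symmetry appears in \cite{BS19}. For our purpose,
this step suffices.

\begin{lem}\label{heights}
Let $\tau=\conv(\nu_1,\nu_2,\nu_3)$ be an empty triangle in a facet $\theta$ of
$\Delta$, and let $\sigma\defeq\R_{\geq0}\tau$. Then
\[
\sigma\cap N=\bigsqcup_{k=0}^{n_\theta-1}
\big(p_k+\Z_{\geq0}\nu_1+\Z_{\geq0}\nu_2+\Z_{\geq0}\nu_3\big),
\]
where $p_0=0$ and, for $k\geq1$, the point $p_k$ lies in $\sigma^\circ$ and has
height $1+k/n_\theta$.
\end{lem}

\begin{proof}
On $\sigma$, the height is the linear form $\ell\defeq-m_\theta/n_\theta$, which
maps $N$ onto $\frac1{n_\theta}\Z$. Put $L\defeq\Z\nu_1+\Z\nu_2+\Z\nu_3$. If
$n\in N$ and $\ell(n)\in\Z$, then $n-\ell(n)\nu_3$ is a lattice vector parallel
to $\tau$. It is an integral combination of the edge vectors of $\tau$, so
$n\in L$. Hence $\ell$ induces an isomorphism
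$N/L\cong\frac1{n_\theta}\Z/\Z$. Let $p_k$ be the representative of the class
$k/n_\theta$ whose coordinates with respect to $\nu_1,\nu_2,\nu_3$ lie in
$[0,1)$. This gives the decomposition.

Now let $0<k<n_\theta$. Nonzero lattice points have height at least $1$, because
$\Delta$ is a canonical Fano polytope. As we know the heights modulo $1$, we get
\[
\ell(p_k)\geq1+\frac k{n_\theta}\qquad\text{and}\qquad
\ell(p_{n_\theta-k})\geq2-\frac k{n_\theta}.
\]
So the three coordinates of $p_k+p_{n_\theta-k}\in L$ have sum at least $3$.
Being integers in $[0,2)$, they all equal $1$. Thus both inequalities are
equalities, and no coordinate of $p_k$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem C]
Triangulate each facet $\theta$ into $v(\theta)$ empty triangles. Every edge of
$\Delta$ is then divided at all its lattice points, so we obtain a triangulation
of the sphere $\partial\Delta$ with $|\Delta\cap N|-1=r+3$ vertices. By Euler's
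relation, it has $3r+3$ edges and $2r+2$ triangles. The cones over its
simplices, together with $\{0\}$, form a complete fan. We split the sum
\eqref{toric} according to whether $h(n)$ is an integer.

By Lemma~\ref{heights}, the lattice points of integral height in the relative
interior of a $j$-dimensional cone are the positive integral combinations of its
$j$ generators. They contribute $(q-1)^{3-j}$ to \eqref{toric}. The total over
all cones is
\[
(q-1)^3+(r+3)(q-1)^2+(3r+3)(q-1)+(2r+2)=q^3+rq^2+rq+1.
\]
By the same lemma, every other lattice point lies in the interior of a
$3$-dimensional cone. In each of the $v(\theta)$ such cones over a facet
$\theta$, these points contribute
\[
(q-1)^3\sum_{k=1}^{n_\theta-1}\frac{q^{-1-k/n_\theta}}{(1-q^{-1})^3}
=\sum_{k=1}^{n_\theta-1}q^{2-k/n_\theta}
=\sum_{k=1}^{n_\theta-1}q^{1+k/n_\theta}.
\]
Adding the two kinds of contributions proves the theorem.
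\end{proof}

\begin{ex}
For the simplex of Example~\ref{P1112} we have $r=1$. The only facet with
$n_\theta>1$ is the one opposite to $e_3$. It has $n_\theta=2$, and $p_1=-e_3$
has height $\frac32$. Hence
$\Estr(\mathbb P(1,1,1,2);u,v)=q^3+q^2+q^{3/2}+q+1$, in agreement with
\cite{BS19}.
\end{ex}

\begin{thebibliography}{BHSW23}

\bibitem[Bat98]{Bat98}
V.~V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein
canonical singularities}, Integrable systems and algebraic geometry
(Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem[Bat00]{Bat00}
V.~V. Batyrev, \emph{Stringy Hodge numbers and Virasoro algebra},
Math. Res. Lett. \textbf{7} (2000), 155--164.

\bibitem[BCRT19]{BCRT19}
L.~Brandolini, L.~Colzani, S.~Robins, and G.~Travaglini,
\emph{Convergence of multiple Fourier series and Pick's theorem},
arXiv:1909.03435.

\bibitem[BCRT20]{BCRT20}
L.~Brandolini, L.~Colzani, S.~Robins, and G.~Travaglini,
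\emph{An Euler--Maclaurin formula for polygonal sums}, arXiv:2004.09377.

\bibitem[BD96]{BD96}
V.~V. Batyrev and D.~I. Dais, \emph{Strong McKay correspondence,
string-theoretic Hodge numbers and mirror symmetry}, Topology \textbf{35}
(1996), 901--929.

\bibitem[BHSW23]{BHSW23}
U.~B\"ucking, C.~Haase, K.~Schaller, and J.-H. de~Wiljes,
\emph{LDP polygons and the number $12$ revisited}, arXiv:2309.02339.

\bibitem[BS17]{BS17}
V.~Batyrev and K.~Schaller, \emph{Stringy Chern classes of singular toric
varieties and their applications}, Commun. Number Theory Phys. \textbf{11}
(2017), 1--40.

\bibitem[BS19]{BS19}
V.~Batyrev and K.~Schaller, \emph{Stringy $E$-functions of canonical toric Fano
threefolds and their applications}, Izv. Math. \textbf{83} (2019);
arXiv:1807.00559.

\bibitem[BV07]{BV07}
N.~Berline and M.~Vergne, \emph{Local Euler--Maclaurin formula for polytopes},
Mosc. Math. J. \textbf{7} (2007), 355--386.

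\bibitem[DLR16]{DLR16}
R.~Diaz, Q.-N. Le, and S.~Robins, \emph{Fourier transforms of polytopes, solid
angle sums, and discrete volume}, arXiv:1602.08593.

\bibitem[GHS17]{GHS17}
L.~Godinho, F.~von Heymann, and S.~Sabatini, \emph{$12$, $24$ and beyond},
Adv. Math. \textbf{319} (2017); arXiv:1604.00277.

\bibitem[Kas10]{Kas10}
A.~M. Kasprzyk, \emph{Canonical toric Fano threefolds}, Canad. J. Math.
\textbf{62} (2010), 1293--1309.

\bibitem[LW90]{LW90}
A.~S. Libgober and J.~W. Wood, \emph{Uniqueness of the complex structure on
K\"ahler manifolds of certain homotopy types}, J. Differential Geom.
\textbf{32} (1990), 139--154.

\bibitem[Rei87]{Rei87}
M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic
geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1,
Amer. Math. Soc., 1987, 345--414.

\bibitem[Rez06]{Rez06}
B.~Reznick, \emph{Clean lattice tetrahedra}, arXiv:math/0606227.

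\bibitem[Whi64]{Whi64}
G.~K. White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964),
389--396.

\end{thebibliography}

\end{document}
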